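\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Finding Jump-Optimal Schedules for Total Weighted Completion Time on Identical Machines Is PLS-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the complexity of local search is studied for the minimization of total weighted completion time on parallel machines, where each step moves one job to another machine. The quality of the resulting jump-optimal schedules has been analyzed extensively, but it has not been known whether such a schedule can be computed in polynomial time. For an auxiliary scenario in which every job has two admissible machines and a bias between them, finding a stable assignment is shown to be as hard as local Max-Cut. For the scenario with identical machines, it is shown that the admissible sets and the biases can be enforced exactly by additional jobs, although these jobs are themselves free to move. Consequently, finding a jump-optimal schedule is PLS-complete, even on identical machines without any side constraints. The same holds for every polynomially searchable neighborhood that contains the jumps, and for computing a pure Nash equilibrium of the proportional sharing coordination mechanism.
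\end{abstract}

\section{Introduction}
Minimizing the total weighted completion time on identical parallel machines, denoted by $P\|\sum w_jC_j$, is one of the classical problems of scheduling theory. Once the jobs have been assigned, each machine is sequenced optimally by Smith's rule \cite{smith}. Choosing the assignment is NP-hard, although it admits a polynomial time approximation scheme \cite{sw}. The simplest heuristic for this choice moves one job at a time to another machine, as long as the objective decreases. A schedule at which it stops is called jump-optimal, or move-optimal.

The quality of jump-optimal schedules has received considerable attention. In \cite{bhk} they are shown to be within a factor $3/2$ of the optimum on identical machines. Guarantees for related, restricted and unrelated machines are developed in \cite{mp,cm,kashaev}. The same schedules arise in a game theoretic setting. In \cite{cole} each machine divides its capacity among its jobs in proportion to their weights, and the jobs select their machines selfishly. This is shown to be a potential game, and on identical machines its pure Nash equilibria are the jump-optimal assignments. For a variant of this policy, the authors of \cite{cole} remark that an exact equilibrium might be hard to compute, and they use approximate equilibria instead.

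The standard framework for such questions is the class PLS of polynomial local search problems \cite{jpy}. Local Max-Cut is PLS-complete \cite{sy}, and it remains so with degree five \cite{et}, with edge weights of product form \cite{fotakis}, and with Euclidean weights \cite{manthey}. For parallel machines, the known complexity results concern machine loads. A jump-optimal schedule for the makespan on identical machines can be found in polynomial time \cite{bhw}, exponentially long improving sequences exist when three jobs can be exchanged \cite{rsv}, and PLS-completeness is proved in \cite{dmt} for a neighborhood that relocates up to $33$ jobs in one step. For total weighted completion time, to the best of our knowledge, neither a polynomial algorithm nor a hardness result has been available, even on unrelated machines.

In this paper, we prove that finding a jump-optimal schedule for $P\|\sum w_jC_j$ is PLS-complete. The proof has two parts. {\it Firstly} we consider jobs that have two admissible machines and an adjustable bias. A job interacts with one machine at a time, so a job that represents an edge of a graph can be felt by only one of its endpoints. This creates spurious local optima. We remove them by breaking the ties of the edge jobs with a weak auxiliary circuit. The general idea of steering indifferent elements in this way comes from earlier reductions \cite{sy,et}. The difficulty here is that a job which steers the edge jobs also disturbs the vertex job on the same machine, and a chain of four jobs is developed to cancel this disturbance exactly.

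{\it Secondly} we remove the admissible sets and the biases. Additional jobs are introduced whose weights decrease geometrically, so that in every local optimum they are placed as in list scheduling \cite{graham}. The loads that they create confine each original job to its two machines and reproduce its bias. The only external hardness result that is needed is the PLS-completeness of local Max-Cut.

The remaining sections are arranged in the following way. Section \ref{sec:two} introduces the model and treats the scenario with two admissible machines per job. Section \ref{sec:id} treats identical machines and states the main theorem with its consequences. Two numerical examples are given in Section \ref{sec:num}, and Section \ref{sec:con} concludes the paper. The longer proofs are deferred to the appendix.

\section{Local Search with Two Admissible Machines per Job}\label{sec:two}
Consider $m$ identical machines and a set of jobs, where job $j$ has a processing time $p_j>0$, a weight $w_j>0$ and a ratio $\rho_j\triangleq p_j/w_j$. All numbers are encoded in binary. Each machine processes its jobs in nondecreasing order of $\rho_j$, which is optimal \cite{smith}, so a schedule is described by an assignment. Define the interaction between two jobs as
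\begin{equation}\label{eq:K}
K(i,j)\triangleq\min\{p_iw_j,\,p_jw_i\},
\end{equation}
which equals $p_iw_j$ when $\rho_i\le\rho_j$. The objective can then be written as
\begin{equation}\label{eq:obj}
\sum_j w_jC_j=\sum_j w_jp_j+\sum_{\{i,j\}}K(i,j),
\end{equation}
where the last sum is over the pairs of distinct jobs that share a machine. Define the price of machine $\ell$ for job $j$ as
\begin{equation}\label{eq:price}
P_\ell(j)\triangleq\sum_{i\ne j\text{ on }\ell}\frac{K(i,j)}{w_j}
=\sum_{i\ne j\text{ on }\ell}\min\{p_i,\,w_i\rho_j\}.
\end{equation}
By \eqref{eq:obj}, an assignment is jump-optimal if and only if every job is on a machine of minimum price for that job.

Recall that a local search problem is in PLS if an initial solution, the value of a solution, and an improving neighbor whenever one exists can all be computed in polynomial time. A PLS-reduction maps instances forward and solutions backward in polynomial time, in such a way that local optima are mapped to local optima \cite{jpy}. We will use the following result of \cite{sy}: given a graph with positive integer edge weights, it is PLS-complete to find a cut whose weight cannot be increased by moving one vertex. Such a cut is called locally maximal.

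In this section, we focus on an auxiliary problem, termed the {\it two-choice problem}. There are $N$ jobs with rational data. Job $j$ must use either its first machine $f_j$ or its second machine $g_j\neq f_j$, and it has a rational threshold $\theta_j$. For a given assignment let
\begin{equation}
\Delta_j\triangleq\sum_{i\ne j\text{ on }f_j}K(i,j)-\sum_{i\ne j\text{ on }g_j}K(i,j).
\end{equation}
The assignment is {\it stable} if $\Delta_j\le\theta_j$ for every job on its first machine and $\Delta_j\ge\theta_j$ for every job on its second machine. An instance is {\it separated} if the ratios of any two jobs differ by a factor of at least $\gamma^m$, where $\gamma\triangleq100m$. Separation will be needed in Section \ref{sec:id}.

\subsection{A baseline construction without tie breaking}
Consider a Max-Cut instance with vertices $1,\ldots,n$ and a nonempty edge set $\mathcal E$. After scaling, every edge weight $J_{uv}=J_{vu}$ is a multiple of four. For a cut $x\in\{0,1\}^n$ define
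\begin{equation}
d_v\triangleq\sum_uJ_{uv},\quad \psi_v\triangleq\sum_uJ_{uv}x_u,\quad h_v\triangleq\frac{d_v}{2}+1,
\end{equation}
where the sums are over the neighbors of $v$. Since $\psi_v-d_v/2$ is even, we have $|\psi_v-h_v|\ge1$. Let $\beta_v=1$ if $\psi_v<h_v$, and $\beta_v=0$ otherwise. If $x_v=\beta_v$, then the edges joining $v$ to its own side have weight at most $d_v/2$. Therefore a cut with $x_v=\beta_v$ for all $v$ is locally maximal.

A natural construction represents $v$ by a vertex job $X_v$, which is on a machine $A_v$ when $x_v=1$ and on a machine $B_v$ when $x_v=0$. Each edge is represented by an edge job $Q_{uv}$, which chooses between $A_u$ and $A_v$ and has interaction $J_{uv}$ with both $X_u$ and $X_v$. The job $X_v$ compares the total weight of the edge jobs on $A_v$ with $h_v$.

This construction is not sufficient, because $Q_{uv}$ is indifferent when $x_u=x_v$. For example, take a triangle with all weights equal to $4$, so that $h_v=5$, and let $x=(1,1,1)$. If each $A_v$ holds one edge job, every vertex job feels a weight of $4$ and stays where it is, although the cut is empty. Hence the ties must be resolved in favor of a vertex that wants to move.

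\subsection{A construction with controlled ties}
We will enforce the following rule for every edge with $u<v$ and $x_u=x_v$:
\begin{equation}\label{eq:rule}
Q_{uv}\text{ is on }A_u\text{ if }\beta_v=1,\text{ and on }A_v\text{ if }\beta_v=0.
\end{equation}
Under this rule, the largest vertex with $x_v\ne\beta_v$ is always able to move.

In order to realize \eqref{eq:rule}, the price of $A_v$ must depend on $\beta_v$ for the edge jobs, but not for $X_v$. Four chain jobs $Y_v^1,\ldots,Y_v^4$ are used for this purpose. The job $Y^i_v$ chooses between the machines $D_v^i$ and $D_v^{i-1}$, where $D_v^0$ and $D_v^4$ both denote $A_v$. It will be shown that exactly one of $Y_v^1$ and $Y_v^4$ is on $A_v$. These two jobs have the same interaction with $X_v$, but the edge jobs feel $Y_v^1$ much more strongly than $Y_v^4$.

The chain is driven by three further groups of jobs. The readers $R_{uv}^{\pm}$ report the value $x_u$ to a neighbor $v$. The testers $T_v^\pm$ compute $\beta_v$ from these reports. The signal jobs $S_v^1,\ldots,S_v^4$ then push the chain in the corresponding direction. The readers and testers use the additional machines $I_v^\pm$ and $O_v^\pm$.

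There are thus $m=9n$ machines and $N=11n+5|\mathcal E|$ jobs. Let $W$ be the total edge weight, and define
\begin{gather}
H_v\triangleq4^vW,\quad \zeta\triangleq\gamma^mH_n,\quad z_v\triangleq\zeta^v,\quad z_{uv}\triangleq\zeta^{nu+v},\nonumber\\
U\triangleq\zeta^{2n^2},\qquad\lambda\triangleq10NU^5.\label{eq:par}
\end{gather}
The complete instance is specified in Table \ref{tab:jobs}. We say that a number has {\it order} $\kappa$ if it lies between $U^{-2}\lambda^\kappa$ and $U^2\lambda^\kappa$. The following proposition collects the properties of this instance that will be used.

\begin{table*}[t]
\centering
\caption{The two-choice instance. There is one edge job for each edge with $u<v$, and two readers for each ordered pair $(u,v)$ of adjacent vertices.}\label{tab:jobs}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Job & First machine & Second machine & Weight & Processing time & Order of $\rho$ & Threshold\\\hline
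$X_v$ & $A_v$ & $B_v$ & $z_v\lambda^4$ & $\lambda^4$ & $0$ & $H_v+h_v$\\
$Q_{uv}$ & $A_v$ & $A_u$ & $J_{uv}\lambda^{-4}$ & $z_{uv}\lambda^{-2}$ & $2$ & $\frac12K(Q_{uv},Y_v^1)$\\\hline
$Y_v^1$ & $D_v^1$ & $A_v$ & $H_v\lambda^{-4}$ & $z_v\lambda^5$ & $9$ & $\frac12K(Y_v^1,S_v^1)$\\
$Y_v^2$ & $D_v^2$ & $D_v^1$ & $z_v$ & $\lambda^4$ & $4$ & $\frac12K(Y_v^2,S_v^2)$\\
$Y_v^3$ & $D_v^3$ & $D_v^2$ & $z_v\lambda^4$ & $H_v/z_v$ & $-4$ & $\frac12K(Y_v^3,S_v^3)$\\
$Y_v^4$ & $A_v$ & $D_v^3$ & $\lambda^5$ & $H_v\lambda^{-4}/z_v$ & $-9$ & $\frac12K(Y_v^4,S_v^4)$\\\hline
$S_v^1$ & $O_v^+$ & $D_v^1$ & $\lambda^{-10}$ & $z_v$ & $10$ & $\frac12K(S_v^1,T_v^+)$\\
$S_v^2$ & $O_v^+$ & $D_v^2$ & $\lambda^{-9}$ & $z_v\lambda^{-3}$ & $6$ & $\frac12K(S_v^2,T_v^+)$\\
$S_v^3$ & $O_v^-$ & $D_v^3$ & $z_v\lambda^{-3}$ & $\lambda^{-9}$ & $-6$ & $\frac12K(S_v^3,T_v^-)$\\
$S_v^4$ & $O_v^-$ & $A_v$ & $z_v$ & $\lambda^{-10}$ & $-10$ & $\frac12K(S_v^4,T_v^-)$\\\hline
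$T_v^+$ & $I_v^+$ & $O_v^+$ & $\lambda^3$ & $z_v\lambda^6$ & $3$ & $(d_v-h_v)\lambda^{-2}$\\
$T_v^-$ & $I_v^-$ & $O_v^-$ & $z_v\lambda^6$ & $\lambda^3$ & $-3$ & $(d_v-h_v)\lambda^{-2}$\\\hline
$R_{uv}^+$ & $B_u$ & $I_v^+$ & $z_{uv}$ & $J_{uv}\lambda^{-5}$ & $-5$ & $\frac12K(R_{uv}^+,X_u)$\\
$R_{uv}^-$ & $B_u$ & $I_v^-$ & $J_{uv}\lambda^{-5}$ & $z_{uv}$ & $5$ & $\frac12K(R_{uv}^-,X_u)$\\\hline
\end{tabular}
\end{table*}

\begin{table*}[t]
\centering
\caption{The order of the interaction for every pair of jobs that can share a machine. Vertex subscripts are omitted.}\label{tab:ord}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
Machine & Pairs and their orders\\\hline
$A$ & $(X,Q)$: $0$;\quad $(X,Y^1)$: $0$;\quad $(X,Y^4)$: $0$;\quad $(Y^4,S^4)$: $-5$;\quad $(X,S^4)$: $-6$;\quad $(Q,Y^1)$: $-6$;\\
 & $(Q,Q)$: $-6$;\quad $(Q,Y^4)$: $-8$;\quad $(Y^1,Y^4)$: $-8$;\quad $(Q,S^4)$: $-14$;\quad $(Y^1,S^4)$: $-14$\\\hline
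$B$ & $(X,R^\pm)$: $-1$;\quad $(R^+,R^+)$: $-5$;\quad $(R^-,R^-)$: $-5$;\quad $(R^+,R^-)$: $-10$\\\hline
$D^1$ & $(Y^1,Y^2)$: $0$;\quad $(Y^1,S^1)$: $-5$;\quad $(Y^2,S^1)$: $-6$\\
$D^2$ & $(Y^2,Y^3)$: $0$;\quad $(Y^2,S^2)$: $-5$;\quad $(Y^3,S^2)$: $-9$\\
$D^3$ & $(Y^3,Y^4)$: $0$;\quad $(Y^3,S^3)$: $-5$;\quad $(Y^4,S^3)$: $-7$\\\hline
$I^\pm$ & $(T^\pm,R^\pm)$: $-2$;\quad $(R^\pm,R^\pm)$: $-5$\\\hline
$O^+$ & $(T^+,S^2)$: $-3$;\quad $(T^+,S^1)$: $-4$;\quad $(S^1,S^2)$: $-13$\\
$O^-$ & $(T^-,S^3)$: $-3$;\quad $(T^-,S^4)$: $-4$;\quad $(S^3,S^4)$: $-13$\\\hline
\end{tabular}
\end{table*}

\begin{proposition}\label{prop}
The instance in Table \ref{tab:jobs} is separated and can be computed in polynomial time. Its interactions have the orders listed in Table \ref{tab:ord}. A sum of at most $N$ numbers whose orders are smaller than an integer $\kappa$ is at most one tenth of any number of order $\kappa$. In addition,
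\begin{align}
K(X_u,Q_{uv})&=K(X_v,Q_{uv})=J_{uv},\label{eq:e1}\\
K(X_v,Y_v^1)&=K(X_v,Y_v^4)=H_v,\label{eq:e2}\\
K(Y_v^i,Y_v^{i+1})&=H_v,\quad i=1,2,3,\label{eq:e3}\\
K(T_v^\pm,R_{uv}^\pm)&=J_{uv}\lambda^{-2},\label{eq:e4}\\
K(Q_{uv},Y_t^1)&=z_{uv}\lambda^{-6}H_t,\quad t\in\{u,v\}.\label{eq:e5}
\end{align}
\end{proposition}
\begin{IEEEproof}
Please refer to the appendix.
\end{IEEEproof}

Note that the strong interactions in \eqref{eq:e1}--\eqref{eq:e3} are exact. This is important, since the ties that they create are decided by much weaker interactions. By using Proposition \ref{prop}, the following theorem can be obtained.

\begin{theorem}\label{thm:two}
Consider any stable assignment of the instance in Table \ref{tab:jobs}, and let $x_v=1$ if and only if $X_v$ is on $A_v$. Then $x$ is a locally maximal cut.
\end{theorem}
\begin{IEEEproof}
Please refer to the appendix.
\end{IEEEproof}

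It is worth noting that the construction depends on having different ratios. If all ratios were equal, all jobs would see the same load on a machine, and the edge jobs could not be steered without affecting the vertex job.

\section{Local Search with Identical Machines}\label{sec:id}
In this section, every job may use every machine and there are no thresholds. A threshold could easily be imitated by jobs that are fixed to particular machines. However, no job can be fixed in $P\|\sum w_jC_j$, so the additional jobs must reach their intended machines in every local optimum.

\subsection{Enforcing the two choices}
Consider a separated two-choice instance with $m\ge2$, and number its jobs so that $\rho_1<\cdots<\rho_N$. Multiplying all processing times and thresholds by one positive constant preserves stability and separation. Hence we can assume that
\begin{equation}\label{eq:small}
\sum_{j=1}^Np_j\le\frac1{10},\qquad|\theta_j|\le\frac{w_j}{10}\quad\text{for all }j.
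\end{equation}
Let $\rho_0\triangleq\rho_1/\gamma^m$. For $1\le k\le N$, choose a permutation $\sigma_k$ of $\{1,\ldots,m\}$ with $\sigma_k(f_k)=1$ and $\sigma_k(g_k)=2$, and let $\sigma_0$ and $\sigma_{N+1}$ be the identity. Define the target loads
\begin{equation}\label{eq:target}
L_0(\ell)\triangleq0,\qquad L_k(\ell)\triangleq2mk+\sigma_k(\ell),
\end{equation}
for $1\le k\le N+1$.

We add $m(N+1)$ jobs, termed {\it anchors}. They are labeled by the pairs $(k,i)$ with $0\le k\le N$ and $1\le i\le m$, and are ordered lexicographically. The anchors with the same $k$ form block $k$. The {\it home} of the anchor $(k,i)$ is the machine $\ell=\sigma_k^{-1}(i)$, and its data are
\begin{equation}\label{eq:anchor}
p_{(k,i)}=L_{k+1}(\ell)-L_k(\ell),\qquad w_{(k,i)}=\frac{\phi_{k,i}}{\gamma^{i-1}\rho_k}.
\end{equation}
Here $\phi_{k,i}=1$ if $k=0$ or $i\ge2$. The remaining coefficients are computed for $j=N,N-1,\ldots,1$ from
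\begin{equation}\label{eq:phi}
\phi_{j,1}=1-\frac{\theta_j}{w_j}-E_j(f_j)+E_j(g_j),
\end{equation}
where $E_j(\ell)$ is $\rho_j$ times the total weight of the anchors that follow $(j,1)$ and have home $\ell$.

The anchors in the blocks before $j$ make $f_j$ and $g_j$ the two cheapest machines for job $j$, with a gap of one between them. The anchor $(j,1)$ closes this gap for job $j$, up to the desired threshold. The following theorem shows that this mechanism works in every local optimum.

\begin{theorem}\label{thm:emb}
The anchors in \eqref{eq:anchor} have positive data and can be computed in polynomial time. Consider the $N$ original jobs and the anchors on $m$ identical machines. In every jump-optimal assignment, the anchors of block $0$ are on distinct machines. If the machines are relabeled so that $(0,i)$ is on machine $i$, then every anchor is at home, every original job $j$ is on $f_j$ or $g_j$, and the original jobs form a stable assignment of the two-choice instance.
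\end{theorem}
\begin{IEEEproof}
Please refer to the appendix.
\end{IEEEproof}

\subsection{The complexity of jump-optimal schedules}
The main result of the paper is obtained by combining the two constructions.

\begin{theorem}\label{thm:main}
Finding a jump-optimal schedule for $P\|\sum w_jC_j$ with positive integer processing times and weights is PLS-complete.
\end{theorem}
\begin{IEEEproof}
The objective and all jumps can be evaluated in polynomial time by \eqref{eq:obj}, so the problem is in PLS. Given a Max-Cut instance, construct the instance in Table \ref{tab:jobs}, scale it as in \eqref{eq:small}, and add the anchors. Then multiply all processing times and all weights by a common denominator, which does not change the jump-optimal assignments.

Given an assignment in which block $0$ occupies distinct machines, relabel the machines as in Theorem \ref{thm:emb}, and let $x_v=1$ if and only if $X_v$ is on $A_v$. Any other assignment is mapped to $x=0$. Both maps take polynomial time. By Theorems \ref{thm:emb} and \ref{thm:two}, every jump-optimal assignment is mapped to a locally maximal cut. The claim now follows from \cite{sy}.
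\end{IEEEproof}

Therefore no polynomial algorithm finds a jump-optimal schedule unless all problems in PLS can be solved in polynomial time. This applies to arbitrary algorithms, and not only to those that follow improving jumps. Since identical machines and jumps are the most basic choices, the result extends as follows.

\begin{corollary}\label{cor:more}
Local search for total weighted completion time is PLS-complete on identical, related, restricted and unrelated machines, for every neighborhood that contains all jumps and can be searched in polynomial time. In particular, this holds when up to $r$ jobs may be relocated in one step, for every fixed $r\ge1$.
\end{corollary}
\begin{IEEEproof}
Membership in PLS is immediate. Each of these environments includes identical machines, and every local optimum of such a neighborhood is jump-optimal.
\end{IEEEproof}

Note that large numbers cannot be avoided in Theorem \ref{thm:main}. Each improving jump decreases an integer objective, so iterative improvement takes pseudo-polynomial time. Note also that the problem is easy for equal weights, where an optimal schedule is obtained by the shortest processing time rule \cite{conway}.

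\subsection{Equilibria under proportional sharing}
Under the policy {\sf ProportionalSharing} of \cite{cole}, every unfinished job on a machine is processed at a rate proportional to its weight. Each job is a player that selects a machine in order to minimize its own weighted completion time.

\begin{corollary}\label{cor:game}
Computing a pure Nash equilibrium under {\sf ProportionalSharing} is PLS-complete, even on identical machines.
\end{corollary}
\begin{IEEEproof}
When job $j$ finishes on machine $\ell$, every other job $i$ on that machine has received $\min\{p_i,w_i\rho_j\}$ units of processing, as observed in \cite{cole}. Hence its completion time is $p_j+P_\ell(j)$. On identical machines the equilibria are therefore exactly the jump-optimal assignments, and Theorem \ref{thm:main} applies. On unrelated machines, membership in PLS follows from the exact potential given in \cite{cole}.
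\end{IEEEproof}

\section{Numerical Examples}\label{sec:num}
The two constructions are illustrated here on small instances. All values are calculated directly from the definitions, and the proofs do not depend on them.

\subsection{Local search with two admissible machines per job}
Consider again the triangle with weights $4$ and the cut $x=(1,1,1)$, which is a spurious local optimum of the baseline construction. We have $\psi_v=8>h_v=5$, so $\beta_v=0$ for every $v$. The rule \eqref{eq:rule} places $Q_{12}$ on $A_2$, and it places both $Q_{13}$ and $Q_{23}$ on $A_3$. The job $X_3$ now feels an edge weight of $8$ and leaves $A_3$. The resulting cut $(1,1,0)$ has $\psi=(4,4,8)$, so it satisfies $x=\beta$ and is locally maximal.

\subsection{Local search with identical machines}
Let $m=3$ and $N=1$, with $p_1=w_1=1/10$, $f_1=2$, $g_1=3$ and $\theta_1=1/200$. Then $\gamma=300$, $\rho_1=1$, and the target loads are $L_1=(9,7,8)$ and $L_2=(13,14,15)$. Block $0$ has the homes $1,2,3$, the processing times $9,7,8$, and the weights $300^3,300^2,300$. Block $1$ has the homes $2,3,1$, the processing times $7,7,4$, and the weights $\phi_{1,1},300^{-1},300^{-2}$, where \eqref{eq:phi} gives $\phi_{1,1}=286/300$.

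When the anchors are at home, the prices for job $1$ are
\[
P_1(1)=9+\tfrac1{90000},\;\; P_2(1)=7+\tfrac{286}{300},\;\; P_3(1)=8+\tfrac1{300}.
\]
As can be seen, machine $1$ is excluded, and $P_2(1)-P_3(1)=-1/20=-\theta_1/w_1$. Thus the threshold is reproduced exactly.

\section{Conclusion}\label{sec:con}
In this paper, we have shown that finding a jump-optimal schedule for total weighted completion time is PLS-complete on identical machines. For jobs with two admissible machines, local Max-Cut has been encoded by controlling the ties of the edge jobs. For identical machines, the admissible sets and the thresholds have been enforced by anchors. The result also determines the complexity of larger neighborhoods, and of pure Nash equilibria under proportional sharing.

The number of machines in our reduction grows with the instance, and the case of a fixed number of machines remains open. In addition, the reduction has not been shown to be tight in the sense of \cite{sy}, so it does not by itself provide a schedule from which all improving sequences are exponentially long. Another question of interest concerns objectives that depend only on the machine loads, such as the sum of squared loads on unrelated machines, for which the tie breaking developed here is not available.

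\appendix
\textsl{Proof of Proposition \ref{prop} :}
The number $\zeta$ has $O(n\log n+\log W)$ bits. Hence $U$, $\lambda$ and all entries of Table \ref{tab:jobs} have polynomial length and can be computed in polynomial time.

We have $1\le J_{uv}\le H_n\le\zeta$, and every $z_v$ and $z_{uv}$ lies in $[1,U]$. Therefore each weight $w_j$ is $\lambda^{a_j}$ times a coefficient in $[1/U,U]$, and each processing time $p_j$ is $\lambda^{b_j}$ times such a coefficient, where $a_j$ and $b_j$ are the exponents shown in Table \ref{tab:jobs}. It follows that $\rho_j$ has order $b_j-a_j$. By \eqref{eq:K}, the interaction $K(i,j)$ has order
\[
\min\{a_i+b_j,\;a_j+b_i\}.
\]
Evaluating this expression for the jobs admissible on each machine gives Table \ref{tab:ord}.

A sum of at most $N$ numbers of order at most $\kappa-1$ is bounded by
\[
NU^2\lambda^{\kappa-1}=\tfrac1{10}U^{-3}\lambda^\kappa\le\tfrac1{10}U^{-2}\lambda^\kappa,
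\]
which proves the claim about sums.

To prove separation, first consider two jobs from different rows of Table \ref{tab:jobs}. Their ratios have different orders, so they differ by a factor of at least $\lambda/U^4\ge U\ge\gamma^m$. Now consider two jobs from the same row. Apart from a common power of $\lambda$, each ratio is a nonzero power of $z_v$ or $z_{uv}$, possibly multiplied or divided by $J_{uv}$ or $H_v$. The $z$-factors of the two jobs differ by a factor of at least $\zeta$, and the other factors differ by a factor of at most $H_n$. Hence the ratios differ by a factor of at least $\zeta/H_n=\gamma^m$.

Finally, the ratios increase in the sequence
\[
Y^4,\;R^+,\;Y^3,\;T^-,\;X,\;Q,\;T^+,\;Y^2,\;R^-,\;Y^1.
\]
For each pair in \eqref{eq:e1}--\eqref{eq:e5}, the interaction is the processing time of the earlier job times the weight of the later job. Substituting the entries of Table \ref{tab:jobs} gives the stated values.
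\hspace{\fill}$\blacksquare$\newline

\textsl{Proof of Theorem \ref{thm:two} :}
Fix a stable assignment, and let $x$, $\psi_v$ and $\beta_v$ be the corresponding quantities. A job with $\Delta_j<\theta_j$ is on its first machine, and a job with $\Delta_j>\theta_j$ is on its second machine. We determine the positions of the jobs one group at a time. The notation $a=b\pm c$ means $|a-b|\le c$. All error terms are bounded by using Table \ref{tab:ord} and the claim about sums in Proposition \ref{prop}.

{\it 1) Readers:} Consider $R=R^\pm_{uv}$, and let $K_0=K(R,X_u)$, which has order $-1$. All other interactions of $R$ on $B_u$ and $I_v^\pm$ have order at most $-2$. Therefore
\[
\Delta_R=K_0(1-x_u)\pm K_0/10.
\]
Since the threshold is $K_0/2$, the reader is on $I_v^\pm$ if and only if $x_u=0$.

{\it 2) Testers:} Consider $T=T_v^\pm$. By the first step and \eqref{eq:e4}, the readers on $I_v^\pm$ contribute $(d_v-\psi_v)\lambda^{-2}$ to $\Delta_T$. The interactions of $T$ on $O_v^\pm$ have order at most $-3$. Therefore
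\[
\Delta_T-\theta_T=\left(h_v-\psi_v\pm\tfrac1{10}\right)\lambda^{-2}.
\]
Since $|h_v-\psi_v|\ge1$, the tester is on $O_v^\pm$ if and only if $\beta_v=1$.

{\it 3) Signal jobs:} Consider $S=S_v^i$, and let $K_0$ be its interaction with the tester that is admissible on its first machine. This has order $-3$ or $-4$, whereas all other interactions of $S$ on its two machines have order at most $-5$. By the second step,
\[
\Delta_S=K_0\beta_v\pm K_0/10.
\]
The threshold is $K_0/2$, so $S_v^i$ is on $D_v^i$ if and only if $\beta_v=1$.

{\it 4) Chain jobs:} Fix $v$. For $1\le i\le4$, let $y_i=1$ if $Y_v^i$ is on its first machine $D_v^i$, and let $y_i=0$ otherwise. In addition, set $y_0=x_v$ and $y_5=1-x_v$. By \eqref{eq:e2} and \eqref{eq:e3}, the interactions of order $0$ of $Y_v^i$ amount to $H_v(1-y_{i+1})$ on $D_v^i$, and to $H_vy_{i-1}$ on $D_v^{i-1}$.

Let $K_i=K(Y_v^i,S_v^i)$. This has order $-5$, so $K_i\le H_v/10$. All remaining interactions of $Y_v^i$ on its two machines have order at most $-6$. By the third step, the job $Y=Y_v^i$ satisfies
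\begin{equation}\label{eq:chain}
\Delta_Y-\theta_Y=H_v(1-y_{i-1}-y_{i+1})+K_i\left(\beta_v-\tfrac12\pm\tfrac1{10}\right).
\end{equation}

Suppose that $\beta_v=1$. Then \eqref{eq:chain} is positive unless $y_{i-1}=y_{i+1}=1$. Hence $y_i=1$ implies $y_{i-1}=y_{i+1}=1$ for every $1\le i\le4$. If one of $y_1,\ldots,y_4$ were equal to one, we would obtain $y_0=y_5=1$, which is impossible. Therefore $y_1=\cdots=y_4=0$.

Suppose that $\beta_v=0$. Then \eqref{eq:chain} is negative unless $y_{i-1}=y_{i+1}=0$. If one of $y_1,\ldots,y_4$ were zero, we would obtain $y_0=y_5=0$ in the same way. Therefore $y_1=\cdots=y_4=1$.

Consequently, exactly one of $Y_v^1$ and $Y_v^4$ is on $A_v$, and it is $Y_v^1$ if and only if $\beta_v=1$.

{\it 5) Edge jobs:} Consider $Q=Q_{uv}$ with $u<v$ and $x_u=x_v$. By \eqref{eq:e1}, the contributions of $X_u$ and $X_v$ to $\Delta_Q$ cancel exactly. Let $K_0=K(Q,Y_v^1)=z_{uv}\lambda^{-6}H_v$, which has order $-6$. By the fourth step, $Y_v^1$ contributes $K_0\beta_v$. The other contributions are bounded as follows.

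By \eqref{eq:e5}, the job $Y_u^1$ contributes at most $K_0H_u/H_v\le K_0/4$ in absolute value. Any other edge job $Q'$ satisfies $K(Q,Q')\le p_Qw_{Q'}$, so the other edge jobs together contribute at most $z_{uv}\lambda^{-6}W$. This is at most $K_0/16$, because $v\ge2$. The remaining interactions have order at most $-8$ and contribute at most $K_0/10$. Since $\frac14+\frac1{16}+\frac1{10}<\frac12$, we obtain
\[
|\Delta_Q-K_0\beta_v|<K_0/2=\theta_Q.
\]
Hence $Q$ is on $A_u$ if $\beta_v=1$, and on $A_v$ if $\beta_v=0$. This proves \eqref{eq:rule}.

{\it 6) Vertex jobs:} Let $\omega_v$ be the sum of the edge weights $J_{uv}$ over the edge jobs that are on $A_v$. By the fourth step and \eqref{eq:e2}, the chain jobs contribute exactly $H_v$ to $\Delta_{X_v}$. The readers and $S_v^4$ have interactions of order at most $-1$ with $X_v$. Therefore
\begin{equation}\label{eq:vertex}
\Delta_{X_v}-\theta_{X_v}=\omega_v-h_v\pm\tfrac1{10}.
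\end{equation}

Suppose that $x\ne\beta$, and let $v$ be the largest vertex with $x_v\ne\beta_v$. Consider a neighbor $u$ with $x_u=x_v$. If $u<v$, the rule \eqref{eq:rule} applies with $\beta_v=1-x_v$. If $u>v$, it applies with the roles of the endpoints exchanged and with $\beta_u=x_u=x_v$. In both cases, the job of this edge is on $A_v$ if and only if $x_v=1$.

If $x_v=1$, the jobs of all edges to neighbors with $x_u=1$ are thus on $A_v$. Since $\beta_v=0$, this gives $\omega_v\ge\psi_v\ge h_v+1$. Then \eqref{eq:vertex} is positive, although $X_v$ is on its first machine.

If $x_v=0$, only the jobs of edges to neighbors with $x_u=1$ can be on $A_v$. Since $\beta_v=1$, this gives $\omega_v\le\psi_v\le h_v-1$. Then \eqref{eq:vertex} is negative, although $X_v$ is on its second machine.

Both cases contradict stability. Hence $x=\beta$, and the cut is locally maximal.
\hspace{\fill}$\blacksquare$\newline

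\textsl{Proof of Theorem \ref{thm:emb} :}
The proof first bounds the data of the anchors, then determines their positions, and finally treats the original jobs.

{\it 1) The data of the anchors:} By \eqref{eq:target} and \eqref{eq:anchor}, every anchor $a$ satisfies
\begin{equation}\label{eq:prange}
m+1\le p_a\le3m.
\end{equation}
Suppose that the coefficients $\phi_{k,i}$ of an anchor $a$ and of all later anchors lie in $[\frac12,\frac32]$. From $a$ onward, each weight is then at most $2/\gamma$ times the preceding one. Within a block this follows directly from \eqref{eq:anchor}. Between two blocks it follows from $\phi_{k,m}=1$ and $\rho_{k+1}\ge\gamma^m\rho_k$. Summing the geometric series gives
\begin{equation}\label{eq:tail}
\sum_{a'\text{ after }a}w_{a'}\le\frac{2w_a}{\gamma-2}\le\frac{3w_a}{\gamma}.
\end{equation}

Now apply backward induction on $j$, and assume that $\phi_{k,1}\in[\frac12,\frac32]$ for all $k>j$. Using \eqref{eq:tail} with $a=(j,2)$, whose weight is $1/(\gamma\rho_j)$, we obtain
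\begin{equation}\label{eq:E}
\sum_\ell E_j(\ell)\le\frac1\gamma\left(1+\frac3\gamma\right)\le\frac1{10}.
\end{equation}
Together with \eqref{eq:small} and \eqref{eq:phi}, this gives $\phi_{j,1}\in[\frac45,\frac65]$. Hence all weights are positive, \eqref{eq:tail} holds for every anchor, and \eqref{eq:E} holds for every $j$.

By \eqref{eq:phi}, the weight $w_{(j,1)}$ is obtained from $(1-\theta_j/w_j)/\rho_j$ by adding and subtracting weights of later anchors. Consequently, a common denominator of the numbers $(1-\theta_j/w_j)/\rho_j$ and $1/(\gamma^{i-1}\rho_k)$ is also a common denominator of all anchor weights. These weights are at most $1/\rho_0$, so they have polynomial length and can be computed in polynomial time.

Next we locate the ratios of the anchors. By \eqref{eq:prange} and the decay of the weights, each ratio is at least $\gamma/6>1$ times the preceding one. Moreover,
\begin{align*}
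\rho_{(k,1)}&\ge\tfrac23(m+1)\rho_k>\rho_k,\\
\rho_{(k,m)}&\le3m\gamma^{m-1}\rho_k<\gamma^m\rho_k.
\end{align*}
Therefore the ratio $\rho_j$ of an original job is larger than the ratios in the blocks $0,\ldots,j-1$, and smaller than those in the blocks $j,\ldots,N$.

{\it 2) The positions of the anchors:} Fix a jump-optimal assignment and an anchor $a$. Let $\Lambda_\ell(a)$ be the total processing time of the anchors that precede $a$ and are on machine $\ell$. These anchors contribute exactly $\Lambda_\ell(a)$ to the price in \eqref{eq:price}. The original jobs contribute at most $1/10$ by \eqref{eq:small}. The later anchors contribute at most $3p_a/\gamma\le9/100$ by \eqref{eq:prange} and \eqref{eq:tail}. Thus
\begin{equation}\label{eq:list}
\Lambda_\ell(a)\le P_\ell(a)<\Lambda_\ell(a)+\tfrac15.
\end{equation}
The numbers $\Lambda_\ell(a)$ are integers, so \eqref{eq:list} implies that $a$ is on a machine that minimizes $\Lambda_\ell(a)$.

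An anchor of block $0$ has fewer than $m$ predecessors, so this minimum is zero. Hence the anchors of block $0$ are on distinct machines, and after the relabeling they are at home.

Now let $a=(k,i)$ with $k\ge1$, and assume that all preceding anchors are at home. If $\sigma_k(\ell)<i$, then $\Lambda_\ell(a)=L_{k+1}(\ell)>2mk+2m$. If $\sigma_k(\ell)\ge i$, then $\Lambda_\ell(a)=2mk+\sigma_k(\ell)$. The unique minimizer is $\ell=\sigma_k^{-1}(i)$, which is the home of $a$. By induction, all anchors are at home.

{\it 3) The original jobs:} Consider an original job $j$. In \eqref{eq:price}, an anchor in a block before $j$ contributes its processing time, and any other anchor contributes $\rho_j$ times its weight. The total contribution of the anchors to $P_\ell(j)$ is therefore
\begin{equation}\label{eq:home}
2mj+\sigma_j(\ell)+\phi_{j,1}\mathbf 1\{\ell=f_j\}+E_j(\ell).
\end{equation}
The other original jobs contribute between $0$ and $1/10$. For $\ell\notin\{f_j,g_j\}$ we have $P_\ell(j)\ge2mj+3$, whereas \eqref{eq:E} gives $P_{g_j}(j)\le2mj+2+\frac15$. Hence every original job is on its first or its second machine.

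Finally, \eqref{eq:phi} and \eqref{eq:home} yield
\begin{align*}
P_{f_j}(j)-P_{g_j}(j)&=-1+\phi_{j,1}+E_j(f_j)-E_j(g_j)+\frac{\Delta_j}{w_j}\\
&=\frac{\Delta_j-\theta_j}{w_j},
\end{align*}
where $\Delta_j$ is computed from the original jobs only. Jump-optimality now gives $\Delta_j\le\theta_j$ when $j$ is on $f_j$, and $\Delta_j\ge\theta_j$ when $j$ is on $g_j$. Therefore the original jobs form a stable assignment, which completes the proof.
\hspace{\fill}$\blacksquare$

\end{document}
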